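\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\bA}{\mathbb A}
\nc{\bK}{\mathbb K}
\nc{\fg}{\mathfrak g}
\nc{\gl}{\mathfrak{gl}}
\nc{\glmn}{\gl_{m|n}}
\nc{\cA}{\mathcal A}
\nc{\cB}{\mathcal B}
\nc{\cC}{\mathcal C}
\nc{\cD}{\mathcal D}
\nc{\cG}{\mathcal G}
\nc{\cL}{\mathcal L}
\nc{\cO}{\mathcal O}
\nc{\cP}{\mathcal P}
\nc{\cR}{\mathcal R}
\nc{\cT}{\mathcal T}
\nc{\cY}{\mathcal Y}
\nc{\oA}{\overline{\cA}}
\nc{\hA}{\widehat{\cA}}
\nc{\hE}{\widehat E}
\nc{\hQ}{\widehat Q}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\be}{\beta}
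\nc{\Ga}{\Gamma}
\nc{\De}{\Delta}
\nc{\emp}{\varnothing}
\nc{\lb}{(\!(}
\nc{\rb}{)\!)}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Mishchenko--Fomenko subalgebras and Vinberg's problem]
{The Mishchenko--Fomenko subalgebras for the general linear Lie superalgebra and Vinberg's quantization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\oA_\mu$ be the Mishchenko--Fomenko subalgebra of $S(\glmn)$ attached to an even linear functional $\mu$, and let $\hA_\mu$ be the corresponding image of the Feigin--Frenkel center in $U(\glmn)$. Molev, Nurcombe and Ragoucy conjectured that $\gr\hA_\mu=\oA_\mu$ for all $\mu$; for $n=0$ this is a theorem of Futorny and Molev. We disprove the conjecture for all $m,n\ge 8$. It fails when $\mu$ is a principal nilpotent element of the even part of $\glmn$, and it also fails for semisimple elements. The proof combines a rank estimate for the Berezinian with a dimension count for pairs of plane conics.
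\end{abstract}

\maketitle

\section{Introduction}

Mishchenko and Fomenko \cite{MF} attached to a reductive Lie algebra $\fg$ and an element $\mu\in\fg^*$ a Poisson commutative subalgebra $\oA_\mu$ of the symmetric algebra $S(\fg)$. It is generated by the invariants in $S(\fg)$ and their iterated derivatives in the direction $\mu$. Vinberg \cite{Vi} asked whether $\oA_\mu$ is the associated graded algebra of a commutative subalgebra of $U(\fg)$.

A candidate $\hA_\mu$ was constructed by Rybnikov \cite{Ry} and by Feigin, Frenkel and Toledano Laredo \cite{FFTL} as a homomorphic image of the Feigin--Frenkel center. The equality $\gr\hA_\mu=\oA_\mu$ was proved for regular semisimple $\mu$ in \cite{Ry} and for all regular $\mu$ in \cite{FFTL}, where it was conjectured for every $\mu$. Futorny and Molev \cite{FM} proved this conjecture in type $A$. Molev and Yakimova \cite{MY} gave a second proof and settled type $C$.

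Both algebras can be defined for the general linear Lie superalgebra $\glmn$. Molev and Ragoucy \cite{MR} showed that the coefficients of a noncommutative Berezinian belong to its Feigin--Frenkel center. Their images generate an explicit subalgebra $\cA_\mu\subseteq\hA_\mu$, and
$$
\oA_\mu\subseteq\gr\cA_\mu\subseteq\gr\hA_\mu .
$$
Molev, Nurcombe and Ragoucy \cite[Conjecture A.7]{MNR} recently conjectured that the Futorny--Molev theorem extends to $\glmn$, that is,
\begin{equation}\label{conj}
\gr\hA_\mu=\oA_\mu\qquad\text{for all }\mu .
\end{equation}

In this paper, we show that this conjecture is false. We identify a functional $\mu$ vanishing on the odd part of $\glmn$ with a block diagonal matrix, whose blocks $\mu_0$ and $\mu_1$ have sizes $m$ and $n$. We call $\mu$ \emph{principal nilpotent} if each of $\mu_0$ and $\mu_1$ is a single nilpotent Jordan block.

\begin{thm}[Theorem~\ref{nilp}]\label{main1}
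Let $m,n\ge 8$, and let $\mu$ be principal nilpotent. Then $\gr\hA_\mu\ne\oA_\mu$. If $m\ge n\ge 8$, then $\gr\cA_\mu$ is not even finitely generated as an $\oA_\mu$-module.
\end{thm}

The failure is not confined to nilpotent elements. Recall that a square matrix is \emph{regular} if it has one Jordan block for each eigenvalue. We call $\mu$ \emph{admissible} if $\mu_0$ and $\mu_1$ are regular and the characteristic polynomial of $\mu_1$ divides that of $\mu_0$. For all but finitely many $c\in\C$, the matrix
$$
\mu(c):=\mu(1+c\mu)^{-1}
$$
is defined, and it is admissible if $\mu$ is.

\begin{thm}[Theorem~\ref{family}]\label{main2}
Let $m\ge n\ge 8$, and let $\mu$ be admissible. Then $\gr\cA_{\mu(c)}\ne\oA_{\mu(c)}$ for all but finitely many $c\in\C$. In particular, \eqref{conj} fails for some diagonal matrices.
\end{thm}

The counterexample rests on a symmetry of $\oA_\mu$ that is broken by quantization. The Berezinian is a noncommutative version of a ratio $P/Q$ of two ternary forms in $\la,t,w$, of degrees $m$ and $n$. The classical generators come from expanding this ratio along the line $w=0$. The quantization singles out a second line, $t=0$. Using minors of size $2n$, we construct elements of $\cA_\mu$ of unexpectedly small degree. They record the restriction of $Q$ to two conics which touch the first line at a common point and meet on the second. If \eqref{conj} were true, the second line could be moved freely, and we would obtain a space of polynomials in the coefficients of $Q$ with growth of order $4n+1$. This space would have to be built from $2n$-fold products of coefficients of a power series in two variables, and such products have growth of order at most $4n$.

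We use several earlier results and techniques. The factorization properties of Berezinians and the duality between the $\glmn$ and $\gl_k$ Gaudin models are due to Huang and Mukhin \cite{HM}. The duality lets us import diagonalizability from $\gl_k$, where it follows from \cite{MTV}. We also reduce a Berezinian to smaller ones by permuting indices and discarding the correction term of a Schur complement, as Cheong and Lam do in \cite[Proposition 3.16]{CL}. Presentations of Berezinians or their eigenvalues as ratios of differential or difference operators occur in \cite{HMVY,LM,AFN}. The version we need concerns a different choice of coordinate and is proved below.

Section~\ref{Pre} fixes our conventions on filtrations, Berezinians and pseudo-differential operators. In Section~\ref{MFsec}, we define the Mishchenko--Fomenko subalgebras and establish a specialization of $\cA_\mu$ and a rank estimate. Section~\ref{Main} contains the proofs of Theorems~\ref{main1} and~\ref{main2}. Section~\ref{Rem} gives a consequence for maximal commutativity and says what remains open.

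\bigskip
\noindent{\bf Notations.} The ground field is $\C$, and $\Z_+$ is the set of non-negative integers. The symbol $\gr$ always refers to the Poincar\'e--Birkhoff--Witt filtration. {\bf We fix positive integers $m,n$ and put $N=2n$.}

\section{Preliminaries}\label{Pre}

In this section, we describe two filtrations on $U(\glmn)$ and collect the facts about Berezinians, pseudo-differential operators and Hankel minors that we need.

\subsection{The Lie superalgebra $\glmn$}

Put $\bar\imath=0$ for $1\le i\le m$ and $\bar\imath=1$ for $m<i\le m+n$. Let $E_{ij}$ be the standard basis of $\fg=\glmn$. We write
$$
\hE=\big[(-1)^{\bar\imath}E_{ij}\big]_{i,j=1,\ldots,m+n},
$$
and denote the two diagonal blocks of $\hE$ by $\hE_0$ and $\hE_1$. There is a $\Z$-grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, where $\fg_0=\gl_m\oplus\gl_n$ and $\fg_1$ is spanned by the $E_{ij}$ with $i\le m<j$.

Let $U=U(\fg)$, and let $U_p$ be the $p$th term of its Poincar\'e--Birkhoff--Witt filtration. We also use the filtration in which $\fg_0$ has weight $1$ and $\fg_{\pm1}$ has weight $\frac12$, known as the Clifford filtration (see \cite{Mu}). The filtration degree of $u\in U$ for this second filtration is called its \emph{weight} and is denoted by $\wt u$.

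\begin{lem}\label{weight}
\begin{enumerate}[\normalfont(i)]
\item The graded algebra associated to the weight filtration is a free module over its central subalgebra $S(\fg_0)$.
\item A nonzero even element of $U$ has integral weight. If $u\in U_p$, then $\wt u\le p$, and the symbol of $u$ of weight $p$ is obtained from its symbol in $S^p(\fg)$ by setting the odd variables equal to zero.
\item If $p\in\Z$ and $\wt u\le p$, then $u\in U_{p+mn}$.
\end{enumerate}
\end{lem}

\begin{proof}
Reordering a monomial does not raise its weight, so the ordered monomials of weight at most $p$ form a basis of the $p$th term of the filtration. The commutator of an element of $\fg_0$ with an element of $\fg$ has smaller weight than their product. This gives (i) and (ii). An ordered monomial has at most $2mn$ odd factors, which gives (iii).
\end{proof}

\subsection{Berezinians}\label{Bersec}

Let $A=[A_{ij}]$ be a square matrix over a superalgebra $\cR$. Suppose that its indices $i=1,\ldots,k$ carry parities $\bar\imath$, in any order, and that $A_{ij}$ has parity $\bar\imath+\bar\jmath$. It is a \emph{Manin matrix} if
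$$
[A_{ij},A_{pq}]=(-1)^{\bar\imath\bar\jmath+\bar\imath\bar p+\bar\jmath\bar p}[A_{pj},A_{iq}]
$$
for all indices. Let $d_i(A)$ be the inverse of the last diagonal entry of the inverse of the upper left $i\times i$ submatrix of $A$. The \emph{Berezinian} of $A$ is
$$
\Ber A=d_1(A)^{\varepsilon_1}\cdots d_k(A)^{\varepsilon_k},\qquad \varepsilon_i=(-1)^{\bar\imath}.
$$
The following facts hold for the affine-like Manin matrices of \cite[Section 3.3]{HM}, a class which contains the matrices $\cL_\mu$ defined below.
\begin{enumerate}[\normalfont(B1)]
\item $\Ber A$ is unchanged if the rows, the columns and the parities are permuted simultaneously (\cite[Propositions 3.6 and 3.8]{HM}).
\item If $A=\left[\begin{smallmatrix}W&X\\Y&Z\end{smallmatrix}\right]$ with $W$ square, then $\Ber A=\Ber W\cdot\Ber(Z-YW^{-1}X)$ (\cite[Propositions 3.5 and 3.8]{HM}).
\item If all indices are even, then $\Ber A$ is the column determinant $\cdet A$ (\cite[Lemma 8]{CFR}). If all indices are odd, then $\Ber A=(\cdet A^{\mathsf T})^{-1}$.
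\end{enumerate}
The second assertion of (B3) follows from the first. Indeed, the transpose $A^{\mathsf T}$ is an even Manin matrix both over $\cR$ and over $\cR^{\rm op}$. Over $\cR^{\rm op}$ it has the same elements $d_i$ as $A$. Finally, the column determinant of an even Manin matrix does not depend on the order in which the columns are multiplied (\cite{CFR}).

\subsection{Pseudo-differential operators}\label{pseudo}

We write $z=\partial_t$. For a superalgebra $\cR$, let $\cP(\cR)$ be the superalgebra of series
$$
Y=\sum_{d\ge d_0}t^{-d}y_d(z),\qquad d_0\in\Z,\quad y_d\in\cR\otimes\C(z).
$$
If the powers of $t$ are written on the left and the series are viewed as functions of $z$ and $t$, then the product of $Y$ and $Y'$ is
\begin{equation}\label{product}
\sum_{k\ge0}\frac1{k!}\,\frac{\partial^kY}{\partial z^k}\,\frac{\partial^kY'}{\partial t^k}.
\end{equation}
A \emph{coefficient} of $y_d$ is its image in $\cR$ under a linear functional on $\C(z)$. For $\zeta\in\C$, let $\cP_\zeta(\cR)$ be the subalgebra of series for which every $y_d$ is regular at $z=\zeta$. Such a series is invertible in $\cP_\zeta(\cR)$ if $y_{d_0}\in\C(z)$ and $y_{d_0}(\zeta)\ne0$.

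We say that $Y$ has \emph{order at most $k$} if $\deg_z y_d\le k-d$ for all $d$. These bounds add under multiplication. Expansion at $z=\infty$ embeds the subalgebra of series with bounded $\deg_z y_d$ into the usual algebra $\cR\lb t^{-1}\rb\lb z^{-1}\rb$ of pseudo-differential operators.

Put $\la=tz$. Then $\la t=t(\la+1)$, and for every $e\in\Z$ the element $t^ez^e$ is a rational function of $\la$ of degree $e$, which is a polynomial if $e\ge0$. Let $\cD\subset\cP(\C)$ be the algebra generated by $\la$ and $t$. Let $\cD_k$ be the span of the monomials $\la^it^j$ with $i,j\ge 0$ and $i+j\le k$.

We will need a second expansion. Let $a,b$ be central variables and
$$
h(\la)=\la^2+a\la+b .
$$
Consider the algebra $\cR[a,b,x^{\pm1}]\lb\la^{-1}\rb$ with the relation $\la x=x(\la+1)$. The assignment
\begin{equation}\label{iota}
\iota(t)=h(\la)x,\qquad \iota(z)=\big(h(\la)x\big)^{-1}\la
\end{equation}
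respects the relation $zt-tz=1$. The element $\iota(t^{-d}z^e)$ has degree $-2d-e$ in $\la$. Hence Taylor expansion at $z=0$ extends \eqref{iota} by continuity to a homomorphism
$$
\iota:\cP_0(\cR)\longrightarrow\cR[a,b,x^{\pm1}]\lb\la^{-1}\rb .
$$
It satisfies $\iota(\la)=\la$ and $\iota(t^{-1})h(\la)=x^{-1}$.

Let $\res Y$ denote the coefficient of $\la^{-1}$ in a series $Y=\sum_e Y_e(x)\la^e$, and let $\theta=x\,\partial/\partial x$. For a function $g(x)$, we have
\begin{equation}\label{res}
\res(Yg)=(\res Y)\,g,\qquad \res(\la Y-Y\la)=\theta(\res Y).
\end{equation}

\subsection{Hankel minors}

All partitions in this paper have at most $N$ parts. For such a partition $\al$, put
$$
I(\al)=\{\al_N,\ \al_{N-1}+1,\ \ldots,\ \al_1+N-1\}.
$$
The \emph{$(\al,\be)$-minor} of a matrix with rows and columns indexed by $\Z_+$ is its minor with rows $I(\al)$ and columns $I(\be)$.

Let $\cR$ be a commutative domain, and let $f,g\in\cR[\la]$, where $g$ has degree $N$ and an invertible leading coefficient. Let $s_\al(g)\in\cR$ be the Schur polynomial $s_\al$ of the roots of $g$. We expand $f/g$ in powers of $\la^{-1}$. The following lemma is classical; its last assertion is Kronecker's criterion.

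\begin{lem}\label{hankel}
The $(\al,\be)$-minor of the matrix $[\res(\la^{i+j}f/g)]$ equals $s_\al(g)s_\be(g)$ times its $(\emp,\emp)$-minor. The latter is nonzero if $f$ and $g$ are coprime over the fraction field of $\cR$.
\end{lem}

\begin{proof}
The bilinear form $(u,v)\mapsto\res(uvf/g)$ descends to $\cR[\la]/(g)$. By the bialternant formula, the determinant of the coordinates of the elements $\la^i$, $i\in I(\al)$, in the basis $1,\la,\ldots,\la^{N-1}$ is $s_\al(g)$. This proves the first assertion. The form is nondegenerate for $f=1$. Over the fraction field, it is therefore nondegenerate whenever $f$ is invertible modulo $g$.
\end{proof}

\section{The Mishchenko--Fomenko subalgebras of $\glmn$}\label{MFsec}

In this section, we define $\oA_\mu$, $\hA_\mu$ and $\cA_\mu$. We then construct a homomorphism from $\cA_\mu$ to a polynomial algebra, and show that a certain infinite matrix over $\cA_\mu[a,b,x^{\pm1}]$ has rank at most $N$.

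\subsection{The classical and quantum subalgebras}

Let $\mu=[\mu_{ij}]$ be a complex block diagonal matrix with blocks $\mu_0$ and $\mu_1$. We regard it as the functional on $\fg$ with $\mu(\hE_{ij})=\mu_{ij}$. The algebra $\oA_\mu\subseteq S(\fg)$ is generated by the coefficients of the polynomials $s\mapsto\Phi(\hE+s\mu)$ for $\Phi\in S(\fg)^\fg$. The algebra $S(\fg)^\fg$ is generated by the supertraces $\str\hE^k$ (\cite{Se}). For a supermatrix $Y$ with supercommuting entries,
$$
\Ber(z-Y)=z^{m-n}\exp\Big(-\sum_{k\ge1}\frac{\str Y^k}{kz^k}\Big).
$$
Thus $\oA_\mu$ is generated by the coefficients of the series
\begin{equation}\label{clBer}
\Ber(z-\mu-w\hE)\in\big(S(\fg)\otimes\C(z)\big)[[w]].
\end{equation}

The Feigin--Frenkel center $\mathfrak z(\widehat\fg)$ is the center of the affine vertex superalgebra of $\fg$ at the critical level. It is a supercommutative subalgebra of $U(s^{-1}\fg[s^{-1}])$ which consists of $\fg$-invariants and is stable under $\tau=-d/ds$ (see \cite{MR}). Write $X[-k]=X\otimes s^{-k}$, and consider the homomorphism
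$$
\varrho_\mu:U(s^{-1}\fg[s^{-1}])\longrightarrow U[t^{-1}],\qquad X[-k]\mapsto Xt^{-k}+\delta_{k,1}\,\mu(X).
$$
The algebra $\hA_\mu$ is generated by the coefficients of the polynomials in $\varrho_\mu(\mathfrak z(\widehat\fg))$. Since $\varrho_\mu$ turns $\tau$ into $-d/dt$, it is also the set of their values at any fixed $t\ne0$.

The matrix $\tau+\hE[-1]$ is a Manin matrix, and the coefficients of its Berezinian lie in $\mathfrak z(\widehat\fg)$ (\cite[Corollary 3.3]{MR}; see \cite[Proposition 3.3]{CL} for the expansion in $\tau^{-1}$). Applying $\varrho_\mu$ and $\tau\mapsto-z$ to its negative, we obtain the Manin matrix
$$
\cL_\mu=z-\mu-t^{-1}\hE
$$
over $\cP(U)$. We write
$$
F_\mu=\Ber\cL_\mu=\sum_{d\ge0}t^{-d}f_d(z),
$$
and let $\cA_\mu$ be the algebra generated by the coefficients of all $f_d$. It is a commutative subalgebra of $\hA_\mu$ consisting of even elements.

\begin{lem}\label{basic}
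\begin{enumerate}[\normalfont(i)]
\item The series $F_\mu$ has order at most $m-n$, and $f_0=\det(z-\mu_0)/\det(z-\mu_1)$.
\item We have $f_d\in U_d\otimes\C(z)$, and its symbol of degree $d$ is the coefficient of $w^d$ in \eqref{clBer}. In particular, $\oA_\mu\subseteq\gr\cA_\mu$.
\item Conjugating $\mu$ by an element of $GL_m\times GL_n$ changes $F_\mu$ by an automorphism of $\fg$. Replacing $\mu$ by $\mu-\zeta$, where $\zeta\in\C$, replaces $f_d(z)$ by $f_d(z+\zeta)$.
\item For upper triangular $\mu$, each $f_d$ is given by a polynomial over $U$, independent of $\mu$, in $z$, the $\mu_{ij}$ and the $(z-\mu_{ii})^{-1}$. For any $\mu$, the poles of $f_d$ are eigenvalues of $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
A principal submatrix $z-\mu'-t^{-1}\hE'$ of $\cL_\mu$ has the inverse
\begin{equation}\label{neumann}
\sum_{k\ge0}\big((z-\mu')^{-1}t^{-1}\hE'\big)^k(z-\mu')^{-1}.
\end{equation}
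Each diagonal entry of \eqref{neumann} has order at most $-1$, and its $t^0$-term is a scalar rational function of degree $-1$. So its inverse has order at most $1$, and (i) follows.

The series whose $t^{-d}$-term lies in $U_d\otimes\C(z)$ for every $d$ form a subalgebra. By \eqref{product}, taking symbols and replacing $t^{-1}$ by $w$ is a homomorphism on this subalgebra. This proves (ii).

The first part of (iii) holds because the elements of $\mathfrak z(\widehat\fg)$ are invariant under $GL_m\times GL_n$. The second holds because $z\mapsto z+\zeta$ defines an automorphism of $\cP(U)$. The first part of (iv) follows from \eqref{neumann}, and the second then follows from (iii).
\end{proof}

Let $\cA_\mu^{(p)}$ be the span of the products $c_1\cdots c_l$, $l\ge0$, where $c_i$ is a coefficient of $f_{d_i}$, all $d_i\ge1$, and $d_1+\cdots+d_l\le p$. For $C\in\Z_+$, we say that $\mu$ has \emph{defect at most $C$} if
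$$
\cA_\mu\cap U_p\subseteq\cA_\mu^{(p+C)}\qquad\text{for all }p .
$$
By Lemma~\ref{basic}(iii), this property is preserved by conjugation and by adding a scalar to $\mu$.

\begin{lem}\label{defect}
If $\gr\cA_\mu$ is a finitely generated $\oA_\mu$-module, then $\mu$ has defect at most $C$ for some $C$. If $\gr\cA_\mu=\oA_\mu$, one can take $C=0$.
\end{lem}

\begin{proof}
Choose finitely many $u_i\in\cA_\mu\cap U_{p_i}$ whose symbols of degree $p_i$ generate the module. Choose $C$ such that $u_i\in\cA_\mu^{(p_i+C)}$ for all $i$. Lemma~\ref{basic}(ii) and induction on $p$ give
$$
\cA_\mu\cap U_p\subseteq\sum_i\cA_\mu^{(p-p_i)}u_i\subseteq\cA_\mu^{(p+C)}.
$$
If $\gr\cA_\mu=\oA_\mu$, we take the single generator $1$.
\end{proof}

\subsection{A specialization}\label{specsec}

In statements about forms, $\la,t,w$ denote commuting variables. Let $R_k$ be the space of complex forms of degree $k$ in them. Put
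$$
q(\la,t)=\det(\la-t\mu_1),\qquad \bA=q+wR_{n-1}.
$$
Thus $\bA$ is the affine space of forms of degree $n$ whose restriction to $w=0$ is $q$. Let $\cO$ be the algebra of polynomial functions on $\bA$, and let $Q\in\cO[\la,t,w]$ be the generic element of $\bA$. We grade $\cO$ by giving \emph{weight} $i$ to the coefficient of $\la^et^{n-e-i}w^i$ in $Q$. Let
$$
\hQ=Q(z,1,t^{-1})\in\cP(\cO),
$$
with the powers of $t^{-1}$ placed on the left. Finally, let $r$ be a variable of weight $m$.

\begin{prop}\label{spec}
If $\mu$ is admissible, there is a homomorphism $\pi:\cA_\mu\to\cO[r]$ such that
\begin{equation}\label{piF}
\pi(F_\mu)=f_0(z)+r\,t^{-m}\hQ^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $U^0$ be the component of degree zero of $U$ for the $\Z$-grading of $\fg$. Then $U^0=U(\fg_0)\oplus(U^0\cap U\fg_1)$. The second summand equals $U^0\cap\fg_{-1}U$, so it is a two-sided ideal of $U^0$. Hence the projection $\pi_0:U^0\to U(\fg_0)$ is a homomorphism.

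Apply (B2) to $\cL_\mu$, with $W$ of size $m$. The coefficients of $YW^{-1}X$ lie in $U^0\cap U\fg_1$. Therefore $\cA_\mu\subseteq U^0$, and (B3) gives
$$
\pi_0(F_\mu)=\mathsf P\,\mathsf Q^{-1},\qquad
\mathsf P=\cdet(z-\mu_0-t^{-1}\hE_0),\quad
\mathsf Q=\cdet(z-\mu_1^{\mathsf T}-t^{-1}\hE_1^{\mathsf T}).
$$
The entries of $\hE_1^{\mathsf T}$ satisfy the commutation relations of the standard basis of $\gl_n$. So $\mathsf P$ and $\mathsf Q$ are the series $F_{\mu_0}$ and $F_{\mu_1^{\mathsf T}}$ for $\gl_m$ and $\gl_n$, and all their coefficients commute.

For a regular $k\times k$ matrix $\nu$ and a generic $k\times k$ matrix $T$, the coefficients of $z^ew^i$ in $\det(z-\nu-wT)$ with $i\ge1$, $e\ge0$ and $e+i\le k$ are algebraically independent (see \cite[Section 3]{FFTL}). It follows that the corresponding coefficients of $\mathsf P$ and $\mathsf Q$ freely generate a polynomial subalgebra of $U(\fg_0)$, and we may assign arbitrary values to them.

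Since $\mu$ is admissible, $f_0$ is a polynomial of degree $m-n$. Thus $f_0(z)\hQ+rt^{-m}$ is polynomial in $z$ and $t^{-1}$, has order at most $m$, and has $t^0$-term $\det(z-\mu_0)$. We obtain $\pi$ by composing $\pi_0$ with the substitution
$$
\mathsf Q\mapsto\hQ,\qquad \mathsf P\mapsto f_0(z)\hQ+rt^{-m}.
$$
\end{proof}

\subsection{A rank estimate}

Suppose that $\mu$ is invertible. Then $F_\mu\in\cP_0(\cA_\mu)$ by Lemma~\ref{basic}(iv), and we can define
\begin{equation}\label{K}
K_{ij}=\res\big(\la^i\,\iota(t^{m-n}F_\mu)\,\la^j\big)\in\cA_\mu[a,b,x^{\pm1}],\qquad i,j\in\Z_+ .
\end{equation}
To bound the rank of $K=[K_{ij}]$, we first pass to characters of $\cA_\mu$.

\begin{lem}\label{reduced}
Let $\mu$ be diagonal with distinct real entries. An element of $\cA_\mu$ annihilated by every character $\chi:\cA_\mu\to\C$ is zero.
\end{lem}

\begin{proof}
Let $V=S(\C^{m|n}\otimes\C^k)$, on which $E_{ij}$ acts as $\sum_{l=1}^kx_{il}\,\partial/\partial x_{jl}$. As a $\gl_k$-module, $V$ is a direct sum of $(m+n)$-fold tensor products of symmetric and exterior powers of $\C^k$. We use \cite[Theorem 5.2]{HM} with all evaluation points on the $\glmn$ side equal to $0$. It says that the image of $\cA_\mu$ in $\operatorname{End}(V)$ is the image of the untwisted Gaudin algebra of $\gl_k$ with evaluation points $\mu_{ii}$.

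The generators of that algebra are symmetric for the tensor Shapovalov form (\cite[Theorem 9.1]{MTV}). Since the $\mu_{ii}$ are real, these generators preserve the standard real form of $V$, on which the Shapovalov form is positive definite. Hence $\cA_\mu$ is diagonalizable on $V$, and our element acts on $V$ by zero for every $k$.

On the other hand, an element of $U_p\setminus U_{p-1}$ acts nontrivially on $V$ if $k\ge p$. Indeed, the symbol of the corresponding differential operator contains, as its multilinear part in the indices $l=1,\ldots,p$, the full polarization of the symbol of the element.
\end{proof}

In the next two lemmas, $\mu$ is diagonal with distinct entries, $\chi$ is a character of $\cA_\mu$, and
$$
F=t^{m-n}\chi(F_\mu)\in\cP(\C).
$$
By Lemma~\ref{basic}(i), the expansion of $F$ at $z=\infty$ has the form
\begin{equation}\label{Fexp}
F=\sum_{j\ge0,\ e+j\le m-n}F_{ej}\,\la^et^j,\qquad F_{ej}\in\C .
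\end{equation}

\begin{lem}\label{linear}
There is a constant $k_0$ such that $\dim\,(F\cD_k+\cD)/\cD\le nk+k_0$ for all $k\ge 0$.
\end{lem}

\begin{proof}
Fix $i$ and put $\zeta=\mu_{ii}$. Using (B1), move the index $i$ to the last place. This gives
$$
F_\mu=\Ber W\cdot(Z-YW^{-1}X)^{\pm1},
$$
where $W$ is obtained from $\cL_\mu$ by deleting the $i$th row and column, and the exponent is $(-1)^{\bar\imath}$. By \eqref{neumann}, $\Ber W$ is invertible in $\cP_\zeta(U)$, and $Z-YW^{-1}X\in\cP_\zeta(U)$. Therefore $F\in\cP_\zeta(\C)$ if $i\le m$, and $F^{-1}\in\cP_\zeta(\C)$ if $i>m$.

Let $\bK=\C\lb t^{-1}\rb$. If $i>m$, the leading term $1/f_0$ of $\chi(F_\mu)^{-1}$ has a simple zero at $\zeta$. Dividing with remainder, one power of $t^{-1}$ at a time, we get
$$
\cP_\zeta(\C)=F^{-1}\cP_\zeta(\C)+\bK .
$$
Consequently, the operators $D\in\bK[z]$ lying in $F^{-1}\cP_\zeta(\C)$ for all $n$ eigenvalues $\zeta$ of $\mu_1$ form a right $\bK$-subspace of codimension at most $n$. For such $D$, we have $FD\in\cP_\zeta(\C)$ for every $\zeta\in\C$, and so $FD\in\bK[z]=\bK[\la]$.

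For any $D\in\bK[\la]$, write the part of $FD$ with negative powers of $\la$ as
$$
(FD)_-=\sum_{i>0}\la^{-i}g_i(D),\qquad g_i(D)\in\bK .
$$
We have shown that the right $\bK$-linear map $D\mapsto(FD)_-$ has rank at most $n$. So there is a set $J$ of at most $n$ indices such that $(FD)_-=0$ whenever $g_i(D)=0$ for all $i\in J$.

Now let $D\in\cD_k$. By \eqref{Fexp}, $g_i(D)$ is a polynomial in $t$ of degree at most $k+i+m-n$, and $(FD)_-=0$ implies $FD\in\cD$. Thus $FD\in\cD$ is ensured by at most $nk+k_0$ linear conditions on $D$, with $k_0$ independent of $k$.
\end{proof}

\begin{lem}\label{denom}
There is a countable set $\Sigma\subset\C$ with the following property. Let $a,b\in\C$ be such that $h$ has no root in $\Sigma$, and put $H=t^{-1}h(\la)$. Then there is a nonzero finite sum
$$
D=\sum_{j\ge0}u_j(\la)H^j,\qquad u_j\in\C[\la],\quad\deg u_j\le N,
$$
such that $FD$ lies in the algebra generated by $\la$, $t$ and $H$.
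\end{lem}

\begin{proof}
By \eqref{Fexp}, we may write $F=\sum_{j\ge0}\varphi_j(\la)t^j$ with $\varphi_j\in\C\lb\la^{-1}\rb$. Since $\dim\cD_k$ grows quadratically, Lemma~\ref{linear} gives a nonzero $D'\in\cD$ with $FD'\in\cD$. Let $g(\la)t^{j_0}$ be the term of $D'$ with the lowest power of $t$. Comparing the coefficients of $t^{j+j_0}$, we find
$$
\varphi_j(\la)g(\la-j)\in\C[\la]+\sum_{i<j}\C[\la]\varphi_i .
$$
By induction, each $\varphi_j$ is rational, with poles in $\Sigma:=\{\text{roots of }g\}+\Z$.

We have
\begin{equation}\label{Hj}
H^j=h(\la+1)\cdots h(\la+j)\,t^{-j}.
\end{equation}
So the $(2n+1)(k+1)$ elements $\la^iH^jt^k$, with $0\le i\le N$ and $0\le j\le k$, are linearly independent and lie in $\cD_{2k+N}$. For large $k$, their number exceeds $n(2k+N)+k_0$. Lemma~\ref{linear} then gives a nonzero $D$ of the required form with $FDt^k\in\cD$. Thus $FD=\sum_jv_j(\la)t^j$ is a finite sum with $j\in\Z$ and $v_j\in\C[\la]$.

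It remains to treat the negative powers of $t$. For $j>0$,
$$
v_{-j}(\la)t^{-j}=\sum_{i\ge0}\varphi_i(\la)\,t^i\,u_{i+j}(\la)H^{i+j}=\psi_j(\la)H^j,
$$
where $\psi_j$ is rational with poles in $\Sigma$, because $t^iu_{i+j}(\la)H^i\in\C[\la]$. By \eqref{Hj},
$$
\psi_j(\la)\,h(\la+1)\cdots h(\la+j)=v_{-j}(\la)
$$
is a polynomial. The set $\Sigma$ is stable under integer shifts and contains no root of $h$. Hence $\psi_j$ is a polynomial.
\end{proof}

\begin{prop}\label{rank}
For every invertible $\mu$, all minors of $K$ of size $N+1$ are zero.
\end{prop}

\begin{proof}
First let $\mu$ be diagonal with distinct nonzero real entries. Take a character $\chi$, and take $a,b$ and $D$ as in Lemma~\ref{denom}. Since $\iota(H)=x^{-1}$, both $\iota(D)$ and $\iota(F)\iota(D)$ are polynomials in $\la$, and $\iota(D)$ is nonzero of degree at most $N$. Division in $\C(x)[\la]$ gives
$$
\la^j=\iota(D)Y_j+\sum_{k=0}^{N-1}\la^kg_{kj}(x),\qquad Y_j\in\C(x)[\la].
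$$
Multiply by $\la^i\iota(F)$ on the left and take residues. By \eqref{res},
$$
\chi(K_{ij})=\sum_{k=0}^{N-1}\chi(K_{ik})\,g_{kj}.
$$
So $\chi$ annihilates the minors of size $N+1$ for a Zariski dense set of pairs $(a,b)$, and hence identically in $a,b$. By Lemma~\ref{reduced}, the minors vanish.

By Lemma~\ref{basic}(iv), the coefficients of the minors depend regularly on an invertible upper triangular matrix $\mu$. By density, they vanish for all invertible diagonal $\mu$. By Lemma~\ref{basic}(iii), they vanish for invertible upper triangular $\mu$ with distinct eigenvalues. Using density and then conjugation once more, we obtain the general case.
\end{proof}

\section{Main results}\label{Main}

In this section, we begin with two dimension counts concerning plane curves. We then use the minors of $K$ to construct elements of $\cA_\mu$ of small weight, and combine the two ingredients to prove the main theorems.

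\subsection{Two dimension counts}

We keep the notation of Section~\ref{specsec}. Let $\cO_{\le p}$ be the space of polynomial functions on $\bA$ of ordinary degree at most $p$. For a positive integer $M$, expand
$$
Q^{-M}=\sum_{d\ge0}w^dg_d(\la,t),\qquad g_d\in\cO\otimes\C(\la,t).
$$
Let $\cC_M\subseteq\cO$ be the span of the coefficients of all $g_d$. As $g_d$ is homogeneous in $\la,t$, these are the same as the coefficients of $g_d(z,1)$. Define
$$
\cT_M=\operatorname{span}\{\,g\,c_1\cdots c_N\mid g\in\cO_{\le NM},\ c_1,\ldots,c_N\in\cC_M\,\}.
$$

\begin{lem}\label{upper}
\begin{enumerate}[\normalfont(i)]
\item The space $\cT_M$ does not change if $(\la,t,w)$ is replaced by another basis $(\la',t',w)$ of $R_1$, or if $Q$ is multiplied by a nonzero constant.
\item We have $\dim(\cT_M\cap\cO_{\le p})=O(p^{4n})$ as $p\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By Taylor's formula, the function $g_d$ for the new basis is a linear combination of partial derivatives of the old $g_0,\ldots,g_d$, composed with a linear change of variables. So the new space $\cC_M$ is contained in the old one, and they are equal by symmetry. The assertion about constants is clear. This proves (i).

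The product $q^{M+d}g_d$ is a binary form of degree $(n-1)d$ whose coefficients have weight $d$. Thus $\cC_M$ is graded by weight, and its component of weight $d$ has dimension at most $(n-1)d+1$. Its components of weight at most $np$ have total dimension $O(p^2)$. The finite-dimensional space $\cO_{\le NM}$ is also graded by weight. Since every element of $\cO_{\le p}$ has weight at most $np$, the dimension in (ii) is $O(p^{2N})=O(p^{4n})$.
\end{proof}

Next, we consider pairs of conics that touch the line $w=0$ at a common point:
\begin{equation}\label{conics}
\Ga_1=\ell^2+w\ell_1,\qquad\Ga_2=\ell^2+w\ell_2,\qquad 0\ne\ell\in\C\la+\C t,\quad \ell_1,\ell_2\in R_1.
\end{equation}
For a nonzero quartic $G$, let $G^\perp\subseteq R_{n-1}^*$ be the annihilator of $GR_{n-5}$. Let $\Xi\subseteq R_{n-1}^*$ be the Zariski closure of the union of the spaces $(\Ga_1\Ga_2)^\perp$ over all triples $(\ell,\ell_1,\ell_2)$.

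\begin{lem}\label{lower}
If $n\ge8$, then the cone $\Xi$ has dimension $4n+1$.
\end{lem}

\begin{proof}
The point of tangency depends on one parameter, and each conic then depends on three. A quartic determines its factors up to finitely many choices. So the quartics $\Ga_1\Ga_2$ form a dense subset of an irreducible subvariety of $\mathbb P(R_4)$ of dimension $7$. Let $\cG$ be a smooth dense open subset of this subvariety, consisting of products of two distinct smooth conics \eqref{conics}. The spaces $G^\perp$ form a vector bundle $\cY$ over $\cG$ of rank
$$
\dim R_{n-1}-\dim R_{n-5}=4n-6 .
$$
Thus $\dim\cY=4n+1$, and the projection $\cY\to\Xi$ is dominant. It suffices to find one point where its differential is injective.

Fix $[G]\in\cG$, and write the tangent space to $\cG$ there as $T/\C G$ with $T\subseteq R_4$. The curve $G=0$ is reduced and $\dim T/\C G=7$. Hence there are seven points $p_1,\ldots,p_7$ on the curve such that any element of $T$ vanishing at all of them is a multiple of $G$.

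These points impose independent conditions on $R_{n-5}$. To see this, fix $i$. At most four of the points are collinear, so the lines through $p_i$ divide the other six into classes of size at most three. We can therefore arrange those six in three pairs, each spanning a line that avoids $p_i$. The product of the three lines vanishes at all the points except $p_i$. Since $n-5\ge3$, the claim follows.

Choose representatives of the $p_i$ in $\C^3$, and define $\xi\in G^\perp$ by $\xi(v)=\sum_iv(p_i)$. A tangent vector at $([G],\xi)$ killed by the projection is given by an element $G'\in T$ with $\xi(G'R_{n-5})=0$. By the independence just proved, $G'(p_i)=0$ for all $i$. So $G'\in\C G$, and the tangent vector is zero.
\end{proof}

\subsection{Elements of small weight}\label{small}

In this subsection, $\mu$ is invertible. Put $\cB=\cA_\mu[a,b,x^{\pm1}]$. We extend the weight filtration to $\cB$, and the weight grading to $\cO[r^{\pm1},a,b,x^{\pm1}]$, by setting
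$$
\wt a=1,\qquad\wt b=2,\qquad\wt x=-1 .
$$
For a form $\Phi(\la,t,w)$, let $\Phi^\flat=\Phi(\la,h(\la)x,1)$, computed in commuting variables.

Write $q=q_0t^n+q_1\la t^{n-1}+\cdots$, so that $q_0=\det(-\mu_1)\ne0$. If $\Phi$ is a form of degree $n$ with $\Phi(\la,t,0)=q$, then
\begin{equation}\label{top}
\Phi^\flat=q_0x^n\big(\la^N-\sigma\la^{N-1}+\cdots\big),\qquad \sigma=-na-\frac{q_1}{q_0x}.
\end{equation}
Indeed, the terms of $\Phi$ divisible by $w$ contribute only powers $\la^e$ with $e\le N-2$. The essential point is that the sum $\sigma$ of the roots of $\Phi^\flat$ does not depend on $\Phi$.

Let $\De_{\al,\be}\in\cB$ be the $(\al,\be)$-minor of $K$, and put $\De=\De_{\emp,\emp}$ and $p_0=N(m+n)$.

\begin{lem}\label{symbols}
\begin{enumerate}[\normalfont(i)]
\item We have $\wt\De_{\al,\be}\le p_0+|\al|+|\be|$.
\item For every nonzero $u\in\cB$, the product $\De u$ is nonzero of weight $p_0+\wt u$.
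\item We have $\wt(\De_{(1),\emp}-\sigma\De)\le p_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $\la$ weight $1$. Then $\iota(t)$ and $\iota(z)$ have weights $1$ and $0$, and reordering $\la$ and $x$ only produces terms of smaller weight. By Lemmas~\ref{weight}(ii) and~\ref{basic}(ii),
$$
\wt K_{ij}\le i+j+m-n+1,
$$
and the symbol of $K_{ij}$ of this weight is $\res(\la^{i+j}P_0^\flat/P_1^\flat)$, where
$$
P_k=\det(\la-t\mu_k-w\hE_k)\in S(\fg_0)[\la,t,w],\qquad k=0,1 .
$$
This proves (i). By Lemma~\ref{hankel}, the corresponding symbol of $\De_{\al,\be}$ is $\overline\De\,s_\al(P_1^\flat)s_\be(P_1^\flat)$, where $\overline\De$ is the symbol of $\De$ of weight $p_0$.

The roots of $P_1^\flat$ do not depend on the variables $\hE_0$, so none of them is a root of $P_0^\flat$. Hence $\overline\De$ is a nonzero element of the domain $S(\fg_0)[a,b,x^{\pm1}]$. Now (ii) follows from Lemma~\ref{weight}(i).

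By \eqref{top}, $s_{(1)}(P_1^\flat)=\sigma$. So the symbol of $\De_{(1),\emp}-\sigma\De$ of weight $p_0+1$ vanishes. Weights in $\cB$ are integers by Lemma~\ref{weight}(ii), which proves (iii).
\end{proof}

By Lemma~\ref{symbols}(ii), $\cB$ embeds in $\cB[\De^{-1}]$, and the filtration extends to $\cB[\De^{-1}]$ by $\wt(u\De^{-k})=\wt u-kp_0$. The derivation $\theta$ does not raise weights. Define
$$
\Psi_\al=\De_{\al,\emp}/\De,\qquad \eta=\Psi_{(1)}-\sigma .
$$
Then $\wt\Psi_\al\le|\al|$, and $\wt\eta\le0$ by Lemma~\ref{symbols}(iii).

\begin{prop}\label{theta}
For all partitions $\al,\be$ and all $k\in\Z_+$, the element
$$
\Theta_{\al,\be,k}=\De_{\emp,\be}\cdot(\theta+\eta)^k\Psi_\al
$$
lies in $\cB$ and has weight at most $p_0+|\al|+|\be|$.
\end{prop}

\begin{proof}
The bound on the weight is immediate from the preceding remarks. We must show that no denominator occurs.

By Proposition~\ref{rank}, over $\cB[\De^{-1}]$ every row of $K$ is a unique linear combination of the first $N$ rows:
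\begin{equation}\label{rows}
K_{ij}=\sum_{l=0}^{N-1}\omega_{il}K_{lj}\qquad\text{for all }i,j .
\end{equation}
Let $\omega_i=(\omega_{i0},\ldots,\omega_{i,N-1})$. Then $\Psi_\al$ is the determinant with rows $\omega_i$, $i\in I(\al)$, and
\begin{equation}\label{factor}
\De_{\emp,\be}\Psi_\al=\De_{\al,\be}.
\end{equation}

By \eqref{res}, $\theta K_{ij}=K_{i+1,j}-K_{i,j+1}$. Apply $\theta$ to \eqref{rows}. The terms with column index $j+1$ cancel, and we obtain
$$
\omega_{i+1}=\theta\omega_i+\omega_i\Omega,
$$
where $\Omega$ is the matrix with rows $\omega_1,\ldots,\omega_N$. The rows $\omega_0,\ldots,\omega_{N-1}$ are the standard basis vectors, so the trace of $\Omega$ is $\omega_{N,N-1}=\Psi_{(1)}$. Differentiating the determinant $\Psi_\al$, as for a generalized Wronskian, gives
$$
\theta\Psi_\al+\Psi_{(1)}\Psi_\al=\sum_{\al'}\Psi_{\al'},
$$
where $\al'$ runs over the partitions obtained by adding a box to $\al$.

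It follows that the $\C[a,b,x^{\pm1}]$-span of all $\Psi_\al$ is stable under $\theta+\eta$. By \eqref{factor}, multiplication by $\De_{\emp,\be}$ takes this span into $\cB$.
\end{proof}

Now suppose in addition that $\mu$ is admissible. We extend the map $\pi$ of Proposition~\ref{spec} to $\cB$ by linearity over $\C[a,b,x^{\pm1}]$, and write
$$
s_\al=s_\al(Q^\flat)\in\cO[a,b,x^{\pm1}].
$$
This element is homogeneous of weight $|\al|$.

\begin{lem}\label{pitheta}
We have
$$
\pi(\Theta_{\al,\be,k})=\pm\Big(\frac{r}{q_0x^n}\Big)^{N}\Big(s_\be\,\big(\theta-n(n+1)\big)^ks_\al+\rho\Big),
$$
where $\rho\in\cO[a,b,x^{\pm1}]$ is a sum of terms of weight less than $|\al|+|\be|$.
\end{lem}

\begin{proof}
Put $D=\hQ t^n$. By \eqref{piF}, $\pi(t^{m-n}F_\mu)=t^{m-n}f_0(z)+rD^{-1}$. The first summand lies in $\cD$ and contributes no residue. Therefore
\begin{equation}\label{piK}
\pi(K_{ij})=r\,\res\big(\la^i\,\iota(D)^{-1}\la^j\big).
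\end{equation}

The operator $D$ is congruent to $q_0t^n+q_1\la t^{n-1}+\cdots+\la^n$ modulo $\cO\otimes\cD_{n-1}$. The elements of $\iota(\cD_{n-1})$ have degree at most $N-2$ in $\la$, and $\iota(t^n)=x^nh(\la+1)\cdots h(\la+n)$. So $\iota(D)=\sum_{i=0}^ND_i\la^i$ with
$$
D_N=q_0x^n,\qquad -D_{N-1}/D_N=\sigma-n(n+1).
$$

By \eqref{piK}, $\pi(K_{ij})$ is $0$ for $i+j<N-1$ and $r/D_N$ for $i+j=N-1$. Hence $\pi(\De)=\pm(r/D_N)^N$, and $\pi$ extends to $\cB[\De^{-1}]$ once $r$ is inverted. Moreover,
$$
\sum_iD_i\,\pi(K_{ij})=r\res\la^j=0 .
$$
Comparing with \eqref{rows}, we get $\pi(\Psi_{(1)})=-D_{N-1}/D_N$. That is, $\pi(\eta)=-n(n+1)$.

As in the proof of Lemma~\ref{symbols}, $\pi(K_{ij})$ has weight at most $i+j+m-n+1$, and its component of this weight is $r\res(\la^{i+j}/Q^\flat)$. By \eqref{piK} and Lemma~\ref{hankel}, $\pi(\De_{\al,\be})/\pi(\De)$ is independent of $r$ and equals $s_\al s_\be$ up to terms of smaller weight. Since $\pi$ commutes with $\theta$, the lemma follows.
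\end{proof}

\subsection{Proofs of the main results}

The bound in Proposition~\ref{theta} does not depend on $k$. This has the following consequence.

\begin{prop}\label{key}
Let $n\ge5$, and let $\mu$ be invertible, admissible and of defect at most $C$. Put $M=2(C+mn)+1$. Let $a,b\in\C$, let $x_1,x_2\in\C$ be distinct and nonzero, and put
$$
\Ga_i=\la^2+a\la w+bw^2-tw/x_i,\qquad i=1,2 .
$$
Then $\cT_M$ contains every polynomial function on $\bA$ that is invariant under translations by $w\Ga_1\Ga_2R_{n-5}$.
\end{prop}

\begin{proof}
We first describe the weight components of $\hQ^{-1}$. View it as a series in $w=t^{-1}$, and write $Q$ for $Q(z,1,w)$. By \eqref{product}, $\hQ^{-1}=\sum_{e\ge0}B_e$, where
$$
B_0=\frac1Q,\qquad B_e=-\frac1Q\sum_{k=1}^e\frac1{k!}\,\frac{\partial^kQ}{\partial z^k}\,\Big(-w^2\frac{\partial}{\partial w}\Big)^kB_{e-k}\quad(e\ge1).
$$
By induction on $e$, the coefficient of $w^d$ in $B_e$ is homogeneous of weight $d-e$, and $Q^{2e+1}B_e\in\cO_{\le2e}[z,w]$. If $e\le C+mn$, it follows that $B_e\in\cO_{\le M}[z,w]\cdot Q^{-M}$. Hence
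\begin{equation}\label{Be}
\text{the coefficients of $B_e$ lie in the span of $\cO_{\le M}\,\cC_M$ for }e\le C+mn .
\end{equation}

For the moment, keep $a,b,x$ as variables. Let $u\in\cA_\mu$ be the coefficient of a monomial $\kappa$ in $a,b,x^{\pm1}$ in $\Theta_{\al,\be,k}$, and put
$$
p=p_0+|\al|+|\be|-\wt\kappa .
$$
By Proposition~\ref{theta}, $\wt u\le p$. So $u\in U_{p+mn}$ by Lemma~\ref{weight}(iii). By the assumption on the defect, $u$ is a linear combination of products $c_1\cdots c_l$, where $c_i$ is a coefficient of $f_{d_i}$ with $d_i\ge1$ and
$$
d_1+\cdots+d_l\le p+mn+C .
$$

By \eqref{piF}, $\pi(c_i)$ lies in $r\cO$ and has weight at most $d_i$. Its component of weight $d_i-e$ is $r$ times a coefficient of $B_e$. By Lemma~\ref{pitheta}, $\pi(u)\in r^N\cO$, so we need only keep the products with $l=N$. The component of weight $p$ of such a product $\pi(c_1)\cdots\pi(c_N)$ is a sum of products of components of weights $d_i-e_i$, with $e_i\ge0$ and $\sum_ie_i\le C+mn$. By \eqref{Be}, the component of $\pi(u)$ of weight $p$ lies in $r^N\cT_M$.

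The factor $(r/q_0x^n)^N$ in Lemma~\ref{pitheta} has weight $p_0$. Letting $\kappa$ vary, we conclude that
$$
s_\be\,\big(\theta-n(n+1)\big)^ks_\al\in\cT_M[a,b,x^{\pm1}]\qquad\text{for all }k .
$$
Write $s_\al=\sum_js_{\al,j}x^j$, a finite sum with $s_{\al,j}\in\cO[a,b]$. Its terms are eigenvectors of $\theta$ with distinct eigenvalues. Hence $s_\be s_{\al,j}\in\cT_M[a,b,x^{\pm1}]$ for each $j$. Giving $a,b$ their numerical values, we obtain
$$
s_\al|_{x=x_1}\cdot s_\be|_{x=x_2}\in\cT_M\qquad\text{for all }\al,\be .
$$

The Schur polynomials span the symmetric polynomials in $N$ variables. So the elements $s_\al|_{x=x_i}$ span the algebra generated by the coefficients of $Q(\la,x_ih(\la),1)$. Write a point of $\bA$ as $q+wv$ with $v\in R_{n-1}$. The map $v\mapsto v(\la,x_ih(\la),1)$ is restriction to the smooth conic $\Ga_i$, and its kernel is $\Ga_iR_{n-3}$. Thus the algebra in question is generated by the linear functionals of $v$ that vanish on $\Ga_iR_{n-3}$.

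Since $\Ga_1$ and $\Ga_2$ are coprime, $\Ga_1R_{n-3}\cap\Ga_2R_{n-3}=\Ga_1\Ga_2R_{n-5}$. The two spaces of functionals therefore span $(\Ga_1\Ga_2)^\perp$, and $\cT_M$ contains the algebra which this space generates.
\end{proof}

\begin{thm}\label{family}
Let $m\ge n\ge8$, and let $\mu$ be admissible.
\begin{enumerate}[\normalfont(i)]
\item For each $C\in\Z_+$, there are only finitely many $c\in\C$ such that $\mu(c)$ has defect at most $C$.
\item For all but finitely many $c$, we have $\gr\cA_{\mu(c)}\ne\oA_{\mu(c)}$, and hence $\gr\hA_{\mu(c)}\ne\oA_{\mu(c)}$.
\item For all but countably many $c$, the $\oA_{\mu(c)}$-module $\gr\cA_{\mu(c)}$ is not finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{defect}, it is enough to prove (i). Suppose that $\mu(c)$ has defect at most $C$ for all $c$ in an infinite set $\Lambda$. Let $M=2(C+mn)+1$, and let $\bA$ and $\cT_M$ be the spaces attached to $\mu$ itself.

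Consider a triple $(\ell,\ell_1,\ell_2)$ as in \eqref{conics}. On a dense open set of triples, the following hold.
\begin{enumerate}[\normalfont(a)]
\item The form $\ell_1-\ell_2$ is a nonzero multiple of $t'=t+c\la+c'w$ for some $c,c'\in\C$, and $1+c\mu$ is invertible.
\item Modulo $w$, the form $\ell$ is a nonzero multiple of $\la'=\la-\zeta t'$ for some $\zeta\in\C$ which is not an eigenvalue of $\mu(c)$.
\item The conics $\Ga_1$ and $\Ga_2$ are smooth.
\end{enumerate}
The difference $\Ga_1-\Ga_2$ is a nonzero multiple of $t'w$. So, after dividing both conics by the same constant, we have
$$
\Ga_i=\la'^2+a\la'w+bw^2-t'w/x_i,\qquad i=1,2,
$$
with $x_1\ne x_2$. Here the coefficient of $t'w$ is nonzero by (c).

The matrix $\nu=\mu(c)-\zeta$ is invertible and admissible. Modulo $w$,
$$
\la-t\mu_1\equiv(1+c\mu_1)\la-t'\mu_1=(1+c\mu_1)(\la'-t'\nu_1).
$$
Thus the affine space attached to $\nu$ in the coordinates $(\la',t',w)$ is $\det(1+c\mu_1)^{-1}\bA$. If $c\in\Lambda$, then $\nu$ has defect at most $C$. Proposition~\ref{key} for $\nu$ and Lemma~\ref{upper}(i) then show that
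\begin{equation}\label{powers}
\xi^k\in\cT_M\qquad\text{for all }k\in\Z_+
\end{equation}
and all $\xi\in(\Ga_1\Ga_2)^\perp$. Here $\xi$ is viewed as the function $q+wv\mapsto\xi(v)$ on $\bA$.

The number $c$ is a nonconstant regular function on our irreducible open set of triples, and $\Lambda$ is infinite. So the triples with $c\in\Lambda$ are Zariski dense. The spaces $(\Ga_1\Ga_2)^\perp$ form a vector bundle over the space of all triples, and therefore \eqref{powers} holds on a dense subset of $\Xi$. For each $k$, it is a closed condition on $\xi$. Hence it holds for every $\xi\in\Xi$.

The span of $\{\xi^k\mid\xi\in\Xi\}$ is dual to the component of degree $k$ of the coordinate ring of the cone $\Xi$. Summing over $k\le p$ and using Lemma~\ref{lower}, we find $\epsilon>0$ such that
$$
\dim(\cT_M\cap\cO_{\le p})\ge\epsilon\,p^{4n+1}
$$
for all large $p$. This contradicts Lemma~\ref{upper}(ii).
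\end{proof}

\begin{thm}\label{nilp}
Let $m,n\ge8$, and let $\mu$ be principal nilpotent. Then $\gr\hA_\mu\ne\oA_\mu$. If $m\ge n$, then the $\oA_\mu$-module $\gr\cA_\mu$ is not finitely generated.
\end{thm}

\begin{proof}
Let $m\ge n$. Then $\mu$ is admissible, and $\mu(c)$ is conjugate to $\mu$ under $GL_m\times GL_n$ for every $c\in\C$. By Theorem~\ref{family}(i), there is no $C$ such that $\mu$ has defect at most $C$. By Lemma~\ref{defect}, $\gr\cA_\mu$ is not finitely generated over $\oA_\mu$. In particular, $\oA_\mu\subsetneq\gr\cA_\mu\subseteq\gr\hA_\mu$.

The definitions of $\oA_\mu$ and $\hA_\mu$ are compatible with the isomorphism $\glmn\cong\gl_{n|m}$, which preserves principal nilpotent elements up to conjugation. This gives the case $m<n$.
\end{proof}

\section{Some remarks on maximality and Vinberg's problem}\label{Rem}

In this section, we record one consequence of the main results and indicate their limits.

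Let $\fg_\mu=\{X\in\fg\mid\mu([X,\fg])=0\}$ be the stabilizer of $\mu$. For reductive Lie algebras, a standard way of proving $\gr\hA_\mu=\oA_\mu$ is to show that $\oA_\mu$ is maximal among the Poisson commutative subalgebras of $S(\fg)^{\fg_\mu}$ (see \cite{Ry,MY}). For $\glmn$, this maximality can fail.

\begin{cor}
Let $m\ge n\ge8$, and let $\mu$ be principal nilpotent. Then $\oA_\mu$ is not a maximal Poisson commutative subalgebra of $S(\fg)^{\fg_\mu}$. For any admissible $\mu$, the same conclusion holds for $\mu(c)$, with finitely many exceptional values of $c$.
\end{cor}

\begin{proof}
The map $\varrho_\mu$ commutes with the adjoint action of $\fg_\mu$, and $\mathfrak z(\widehat\fg)$ consists of $\fg$-invariants. So $\gr\cA_\mu$ is a Poisson commutative subalgebra of $S(\fg)^{\fg_\mu}$ containing $\oA_\mu$. Now apply Theorems~\ref{family} and~\ref{nilp}.
\end{proof}

\begin{rem}
For a semisimple example, take $\fg=\gl_{8|8}$ and $\mu_0=\mu_1=\operatorname{diag}(1,2,\ldots,8)$. Then \eqref{conj} fails at $\mu(c)$ for all but finitely many $c$.
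\end{rem}

\begin{rem}
The bound $n\ge8$ comes from Lemma~\ref{lower}, and we make no claim about smaller ranks. The proof is a growth comparison and does not identify the first degree in which $\gr\cA_\mu$ and $\oA_\mu$ differ. Our results show that the algebra $\hA_\mu$ does not solve Vinberg's problem for all $\mu$, which is the assertion of \cite[Conjecture A.7]{MNR}. They do not decide whether some other commutative subalgebra of $U(\glmn)$ has associated graded algebra $\oA_\mu$.
\end{rem}

\end{document}
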